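\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\title{Growth of the $\nu$-invariant in finite field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a field $F$ of characteristic different from $2$, let $\nu(F)$ be the
supremum of the integers $s$ such that $F$ carries an anisotropic $s$-fold
Pfister form. We prove that $\nu(L)\leq \nu(K)+\lfloor\log_3 n\rfloor$ for every
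extension $L/K$ of degree $n$. Earlier bounds grow like $\log_2 n$. A conjecture
of Bogomolov, in the form given to it by Positselski, predicts that
$\nu(L)\leq\nu(K)+1$, and our bound confirms this for $n\leq 8$. It also shows
that the Pythagoras number of a degree $n$ extension of a Euclidean field is at
most $n^{\log_3 2}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic different from $2$, and let $IK$ be the
fundamental ideal of its Witt ring. The $\nu$-invariant of $K$ is
\[
    \nu(K)=\sup\{s\geq 0 : I^sK\neq 0\}.
\]
This invariant can go up in a finite extension $L/K$, but it is expected that
\begin{equation}\label{eq:conj}
    \nu(L)\leq \nu(K)+1
\end{equation}
whatever the degree. Indeed, Positselski's version~\cite{Pos} of Bogomolov's
freeness conjecture~\cite{Bog} predicts that a field in which every element is a
square has cohomological $2$-dimension at most $1$. This prediction is equivalent
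to~\eqref{eq:conj}; see Remark~\ref{rmk:equivalence}.

The bounds known to us are logarithmic to base $2$ in $n=[L:K]$.
Becher~\cite{Bec}, refining an argument of Bass and Tate~\cite{BT}, found
generators for the Milnor ring of $L$ over that of $K$, and these give
$\nu(L)\leq\nu(K)+\log_2 n$. When $K$ is quadratically closed, Leep's work on
systems of quadratic forms~\cite{Leep} shows that anisotropic forms over $L$ have
dimension at most $(n+1)/2$. Thus $I^mL=0$ for $n\leq 2^{m+1}-2$, which
gives~\eqref{eq:conj} for such $K$ when $n\leq 6$.

We do not settle~\eqref{eq:conj} in general. Our main theorem improves the base of
the logarithm, for all fields.

\begin{theorem}\label{thm:Main}
    Let $K$ be a field of characteristic different from $2$. If $L/K$ is an
    extension of finite degree $n$, then
    \[
        \nu(L)\leq \nu(K)+\lfloor \log_3 n\rfloor .
    \]
\end{theorem}

\begin{cor}\label{cor:eight}
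    Inequality~\eqref{eq:conj} holds whenever $[L:K]\leq 8$. If moreover $K$ is
    quadratically closed, then $(\Br L)[2]=0$ and every ternary quadratic form
    over $L$ is isotropic.
\end{cor}

\begin{cor}\label{cor:squares}
    Let $L$ be an extension of degree $n$ of a Euclidean field. Then every sum of
    squares in $L$ is a sum of $2^{\lfloor\log_3 n\rfloor}\leq n^{0.631}$ squares.
\end{cor}

The bound that Leep's theorem yields in the setting of
Corollary~\ref{cor:squares} is linear in $n$.

The proof rests on one observation. Over a quadratically closed field, the
polynomials represented by the generic $m$-fold Pfister form include a vector
space of dimension $3^m$, although the form itself has dimension $2^m$. An
isotropic vector over $L$ can therefore be found by linear algebra once $n<3^m$.
We pass from there to an arbitrary base field with the Hochschild--Serre spectral
sequence.

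\subsection*{Conventions and notation}
All fields have characteristic different from $2$. A field is
\emph{quadratically closed} if each of its elements is a square. It is
\emph{Euclidean} if it is ordered and each positive element is a square. We write
$K^q$ for the union of all towers of quadratic extensions of $K$ inside a
separable closure $K^s$. This field is quadratically closed, and $\Gal(K^q/K)$ is
a pro-$2$ group.

We set $\pf{a_1,\dots,a_m}=\langle 1,-a_1\rangle\otimes\cdots\otimes\langle
1,-a_m\rangle$ and $\HH^s(F)=\HH^s(F,\Z/2)$. An isotropic Pfister form is
hyperbolic; for this and the other classical facts on quadratic forms we refer
to~\cite{Lam}. By the theorems of Voevodsky~\cite{Voe} and
Orlov--Vishik--Voevodsky~\cite{OVV}, we have $I^sF/I^{s+1}F\simeq\HH^s(F)$.
Together with the Arason--Pfister Hauptsatz, this shows that for $s\geq 1$,
\begin{equation}\label{eq:Milnor}
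    \nu(F)<s
    \;\Leftrightarrow\;
    \text{every $s$-fold Pfister form over $F$ is hyperbolic}
    \;\Leftrightarrow\;
    \HH^s(F)=0 .
\end{equation}

\section{Pfister forms over extensions of a quadratically closed field}

In this section we exhibit the $3^m$-dimensional space of values
(Lemma~\ref{lem:values}) and use it to prove Theorem~\ref{thm:Main} when the base
field is quadratically closed (Proposition~\ref{prop:closed}).

Let $R_m=K[t_1,\dots,t_m]$. For $\eps\in\{0,1\}^m$, put
$t^\eps=\prod_i t_i^{\eps_i}$ and $|\eps|=\sum_i\eps_i$. For vectors
$z=(z_\eps)$ and $z'=(z'_\eps)$ with entries in $R_m$, indexed by $\{0,1\}^m$,
define
\[
    B_m(z,z')=\sum_{\eps}(-1)^{|\eps|}t^\eps z_\eps z'_\eps,
    \qquad \Phi_m(z)=B_m(z,z).
\]
Thus $\Phi_m$ is the form $\pf{t_1,\dots,t_m}$. Consider the $K$-vector spaces
\begin{align*}
    V_m&=\{f\in R_m : \deg_{t_i}f\leq 2 \text{ for all } i\},\\
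    W_m&=\{z : 2\deg_{t_i}z_\eps+\eps_i\leq 2 \text{ for all } i \text{ and all } \eps\},
\end{align*}
where the zero polynomial has degree $-\infty$. Then $\dim_K V_m=3^m$, and the
entries of a vector in $W_m$ lie in $V_m$. Adding the inequalities for $z_\eps$
and $z'_\eps$ gives $\deg_{t_i}(t^\eps z_\eps z'_\eps)\leq 2$, so
\begin{equation}\label{eq:closed}
    B_m(z,z')\in V_m\qquad\text{for all } z,z'\in W_m .
\end{equation}

\begin{lemma}\label{lem:values}
    If $K$ is quadratically closed, then for every $f\in V_m$ there is a
    $z\in W_m$ with $\Phi_m(z)=f$.
\end{lemma}

\begin{proof}
    We use induction on $m$. For $m=0$ we have $V_0=W_0=K$ and $\Phi_0(z)=z^2$, so
    the claim is the hypothesis on $K$.

    Let $m\geq 1$, and write $f=f_0+f_1t_m+f_2t_m^2$ with $f_j\in V_{m-1}$. By
    induction, there are $x,y\in W_{m-1}$ such that
    \[
        \Phi_{m-1}(x)=f_0\quad\text{and}\quad\Phi_{m-1}(y)=f_2 .
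    \]
    By~\eqref{eq:closed}, the polynomial $2B_{m-1}(x,y)-f_1$ lies in $V_{m-1}$. A
    third application of the induction hypothesis gives $w\in W_{m-1}$ with
    \[
        \Phi_{m-1}(w)=2B_{m-1}(x,y)-f_1 .
    \]
    Let $z$ be the vector whose entries with $\eps_m=0$ are those of $x+t_my$ and
    whose entries with $\eps_m=1$ are those of $w$. Then $z\in W_m$, and
    \begin{align*}
        \Phi_m(z)&=\Phi_{m-1}(x+t_my)-t_m\Phi_{m-1}(w)\\
        &=f_0+2B_{m-1}(x,y)\,t_m+f_2t_m^2-\bigl(2B_{m-1}(x,y)-f_1\bigr)t_m
        =f.\qedhere
    \end{align*}
\end{proof}

The next lemma, a standard leading term argument, will ensure that the vector we
construct over $L$ is nonzero. Here $\deg$ denotes total degree.

\begin{lemma}\label{lem:degree}
    For every vector $z$ with entries in $R_m$ and every $\eps$, we have
    $2\deg z_\eps\leq\deg\Phi_m(z)$.
\end{lemma}

\begin{proof}
    Order the monomials of $R_m$ by the graded lexicographic order. If
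    $z_\eps\neq 0$, then the exponent vector of the leading monomial of
    $t^\eps z_\eps^2$ is congruent to $\eps$ modulo $2$. The nonzero summands of
    $\Phi_m(z)$ therefore have distinct leading monomials, and the largest of these
    does not cancel. Hence $\deg\Phi_m(z)=\max_\eps(|\eps|+2\deg z_\eps)$.
\end{proof}

\begin{prop}\label{prop:closed}
    Let $K$ be quadratically closed and let $m\geq1$. If $L/K$ is an extension with
    $[L:K]<3^m$, then every $m$-fold Pfister form over $L$ is hyperbolic.
\end{prop}

\begin{proof}
    Let $a=(a_1,\dots,a_m)\in (L^\times)^m$. Evaluation at $a$ is a $K$-linear map
    $V_m\to L$, and it has a nonzero kernel because $\dim_KV_m>[L:K]$. Choose a
    nonzero $f$ of least total degree in this kernel. Note that $\deg f\geq 1$.

    By Lemma~\ref{lem:values}, we have $f=\Phi_m(z)$ for some $z\in W_m$. Since
    $f\neq 0$, some entry $z_\eps$ is nonzero. This entry lies in $V_m$, and
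    Lemma~\ref{lem:degree} gives $\deg z_\eps\leq\frac12\deg f<\deg f$. By the
    choice of $f$, it follows that $z_\eps(a)\neq 0$. Thus $z(a)$ is a nonzero
    vector over $L$, and
    \[
        \pf{a_1,\dots,a_m}\bigl(z(a)\bigr)=f(a)=0 .
    \]
    So $\pf{a_1,\dots,a_m}$ is isotropic, hence hyperbolic.
\end{proof}

\begin{remark}\label{rmk:sharp}
    Let $K=\Q^q$ and $n\geq 3$. The group $A_n$ is a Galois group over $\Q$ and has
    no subgroup of index $2$, so $K$ has an extension $L$ of degree $n$. By
    Weissauer's theorem, a proper finite extension of a Galois extension of $\Q$ is
    Hilbertian~\cite[Chapter 13]{FJ}. Hence $L$ contains a nonsquare $\theta$, and
    $\nu(L)\geq 1$ while $\nu(K)=0$. This shows that Theorem~\ref{thm:Main} is
    sharp for $3\leq n\leq 8$.

    The same example shows that Lemma~\ref{lem:values} does not extend to
    polynomials of degree $3$. Take $n=3$, and let $f$ be the minimal polynomial of
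    $\theta$, which is cubic. If $f=x^2-ty^2$ with $x,y\in K[t]$, then $x$ and $y$
    have degree at most $1$ by Lemma~\ref{lem:degree}. Evaluating at $\theta$ would
    then exhibit $\theta$ as a square.
\end{remark}

\section{Proof of Theorem~\ref{thm:Main}}

\begin{lemma}\label{lem:descent}
    Let $L/K$ be a finite separable extension, and write
    $L\otimes_KK^q=L_1\times\dots\times L_e$ as a product of fields. Then
    \[
        \nu(L)\leq\nu(K)+\max_i\nu(L_i).
    \]
\end{lemma}

\begin{proof}
    We may assume that $r=\nu(K)$ and $d=\max_i\nu(L_i)$ are finite. Let
    $\Gamma=\Gal(K^q/K)$. For a discrete $\Gal(K^s/K)$-module $M$, there is a
    Hochschild--Serre spectral sequence
    \begin{equation}\label{eq:HS}
        E_2^{i,j}=\HH^i\bigl(\Gamma,\HH^j(K^q,M)\bigr)\Longrightarrow \HH^{i+j}(K,M).
    \end{equation}

    First take $M=\Z/2$. Since $\nu(K^q)=0$, we have $\HH^j(K^q)=0$ for all
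    $j\geq1$ by~\eqref{eq:Milnor}. Hence
    $\HH^{r+1}(\Gamma,\Z/2)\simeq\HH^{r+1}(K)=0$. As $\Gamma$ is a pro-$2$ group,
    this implies that $\HH^i(\Gamma,N)=0$ for all $i>r$ and all discrete torsion
    $\Gamma$-modules $N$~\cite[Chapter I, \S4.1]{Serre}.

    Now let $M$ be the module of functions from $\Hom_K(L,K^s)$ to $\Z/2$. By
    Shapiro's lemma,
    \[
        \HH^j(K,M)=\HH^j(L)\qquad\text{and}\qquad
        \HH^j(K^q,M)=\HH^j(L_1)\oplus\dots\oplus\HH^j(L_e).
    \]
    The second group is killed by $2$, and it vanishes for $j>d$
    by~\eqref{eq:Milnor}. So the term $E_2^{i,j}$ of~\eqref{eq:HS} is zero unless
    $i\leq r$ and $j\leq d$. It follows that $\HH^{r+d+1}(L)=0$, that is,
    $\nu(L)\leq r+d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
    A purely inseparable extension does not change the absolute Galois group, so
    by~\eqref{eq:Milnor} it does not change $\nu$. We may thus assume that $L/K$ is
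    separable. Let $m=\lfloor\log_3 n\rfloor+1$. Each factor $L_i$ of
    $L\otimes_KK^q$ satisfies $[L_i:K^q]\leq n<3^m$, so
    Proposition~\ref{prop:closed} gives $\nu(L_i)\leq m-1$. The theorem now follows
    from Lemma~\ref{lem:descent}.
\end{proof}

\begin{remark}\label{rmk:equivalence}
    Lemma~\ref{lem:descent} shows that~\eqref{eq:conj} holds for all finite
    extensions as soon as it holds for those with quadratically closed base. For
    such a base $K$, it says that $(\Br L)[2]=0$ for every finite extension $L/K$.
    This is the statement that $K$ has cohomological $2$-dimension at most $1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:eight}]
    If $n\leq 8$, then $\lfloor\log_3n\rfloor\leq 1$, which gives the first claim.
    If $K$ is quadratically closed, then $\nu(L)\leq1$, so
    $(\Br L)[2]\simeq\HH^2(L)=0$. Every nondegenerate ternary form is similar to a
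    subform $\langle1,-a,-b\rangle$ of $\pf{a,b}$. The latter form is hyperbolic, so
    its three-dimensional subforms are isotropic.
\end{proof}

For Corollary~\ref{cor:squares} we need the following result, which goes back to
Pfister and to Elman and Lam~\cite{EL}. We include the short argument.

\begin{lemma}\label{lem:squares}
    Let $F$ be a field with $d=\nu(F(\sqrt{-1}))<\infty$. Then every sum of squares
    in $F$ is a sum of $2^d$ squares.
\end{lemma}

\begin{proof}
    It suffices to show that for $r\geq d$, every nonzero sum $w$ of $2^{r+1}$
    squares is a sum of $2^r$ squares. Let $\sigma$ be the sum of $2^r$ squares,
    viewed as an $r$-fold Pfister form, and let $\rho=\sigma\otimes\pf{w}$. If $\rho$
    is hyperbolic, then $\sigma\simeq w\sigma$ represents $w$. So we need only show
    that $\rho$ is hyperbolic. This is clear if $-1$ is a square in $F$, since then
    $r+1>\nu(F)$.

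    Assume that $-1$ is not a square and that $\rho$ is anisotropic, and write
    $\rho=\langle1\rangle\perp\rho'$. The Pfister form
    $\langle1,1\rangle\otimes\sigma$ represents $w$, so
    $\langle1,1\rangle\otimes\rho$ is hyperbolic. Its subform
    $\langle1,1\rangle\perp\rho'$ has more than half its dimension and is therefore
    isotropic. Since $\langle1,1\rangle$ and $\rho'$ are anisotropic, $\rho'$
    represents $-c$ for some $c=x^2+y^2\neq0$. By the pure subform
    theorem~\cite[Chapter X]{Lam}, we have $\rho\simeq\pf{c}\otimes\psi$ for an
    $r$-fold Pfister form $\psi$.

    Over $F(\sqrt{-1})$, every $(r+1)$-fold Pfister form is hyperbolic, so
    $x+y\sqrt{-1}$ is a similarity factor of $\psi$. Scharlau's norm principle says
    that the norm of a similarity factor is a similarity
    factor~\cite[Chapter VII]{Lam}. Hence $\psi\simeq c\psi$ over $F$, and $\rho$ is
    hyperbolic. This is a contradiction.
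\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
    Let $K$ be the Euclidean base field. Then $K(\sqrt{-1})$ is quadratically
    closed~\cite[Chapter VIII]{Lam}, and $L(\sqrt{-1})$ has degree at most $n$ over
    it. By Theorem~\ref{thm:Main}, we have
    $\nu(L(\sqrt{-1}))\leq\lfloor\log_3n\rfloor$. Now apply
    Lemma~\ref{lem:squares}, and note that $\log_32<0.631$.
\end{proof}

\begin{thebibliography}{OVV07}

\bibitem[BT73]{BT} H.~Bass and J.~Tate, \emph{The Milnor ring of a global field},
in Algebraic $K$-theory II, Lecture Notes in Math. \textbf{342}, Springer, 1973,
349--446.

\bibitem[Bec02]{Bec} K.~J.~Becher, \emph{Milnor $K$-groups and finite field
extensions}, $K$-Theory \textbf{27} (2002), 245--252.

\bibitem[Bog95]{Bog} F.~A.~Bogomolov, \emph{On the structure of Galois groups of
the fields of rational functions}, Proc. Sympos. Pure Math. \textbf{58}, Part 2,
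Amer. Math. Soc., 1995, 83--88.

\bibitem[EL76]{EL} R.~Elman and T.~Y.~Lam, \emph{Quadratic forms under algebraic
extensions}, Math. Ann. \textbf{219} (1976), 21--42.

\bibitem[FJ08]{FJ} M.~D.~Fried and M.~Jarden, \emph{Field arithmetic}, third
edition, Springer, 2008.

\bibitem[Lam05]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over
fields}, Graduate Studies in Mathematics \textbf{67}, Amer. Math. Soc., 2005.

\bibitem[Lee84]{Leep} D.~B.~Leep, \emph{Systems of quadratic forms}, J. Reine
Angew. Math. \textbf{350} (1984), 109--116.

\bibitem[OVV07]{OVV} D.~Orlov, A.~Vishik, and V.~Voevodsky, \emph{An exact
sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. (2)
\textbf{165} (2007), 1--13.

\bibitem[Pos05]{Pos} L.~Positselski, \emph{Koszul property and Bogomolov's
conjecture}, Int. Math. Res. Not. (2005), no.~31, 1901--1936.

\bibitem[Ser97]{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

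\bibitem[Voe03]{Voe} V.~Voevodsky, \emph{Motivic cohomology with
$\Z/2$-coefficients}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{98} (2003),
59--104.

\end{thebibliography}

\end{document}
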